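\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{parg}[thm]{}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Mov}{\operatorname{Mov}}

\title{The Fano models of blow-ups of a point in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14J35, 14E30}

\begin{document}
\begin{abstract}
We classify, in every Picard number, the smooth complex Fano $4$-folds $X$ that are isomorphic in codimension one to the blow-up of a smooth point. The point can be taken on a smooth Fano $4$-fold $Y$, and we show that $Y$ belongs to one of $47$ explicit families, all of which occur. In particular $\rho_X\leq 5$, unless $X$ is the Fano model of the blow-up of $\pr^4$ at $5$, $6$, $7$ or $8$ points.
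\end{abstract}
\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}
\noindent A \emph{Fano model} of a complex projective variety is a smooth Fano variety isomorphic to it in codimension one; there is at most one. The blow-up of $\pr^4$ at $r\leq 8$ general points has a Fano model \cite[Ex.~6.1]{Cas17}. We write $W_r$ for the Fano model of a blow-up of $\pr^4$ at $r$ distinct points, so that $W_0=\pr^4$. This paper determines all the Fano $4$-folds $X$ that arise as the Fano model of the blow-up of a smooth point.

When no flips are needed, the answer is due to Bonavero, Campana and Wi\'sniewski \cite{BCW}, and $\rho_X\leq 3$. In general, Casagrande proved that $\rho_X\leq 12$ \cite[Th.~1.1]{Cas17}. Building on work with Secci \cite{CS}, she later reached the optimal bound $\rho_X\leq 9$, and showed that for $\rho_X\geq 7$ either $X$ has an elementary rational contraction onto a $3$-fold, or it comes from six points on a $4$-fold of Picard number one \cite[Th.~1.3]{Cas25}. We prove the following.

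\begin{thm}\label{bound}
Let $X$ be a smooth Fano $4$-fold, isomorphic in codimension one to the blow-up of a normal, $\Q$-factorial projective variety at a smooth point. Then either $\rho_X\leq 5$, or $X\cong W_r$ with $5\leq r\leq 8$.
\end{thm}

This follows from a classification with no assumption on $\rho_X$. By \cite[Prop.~4.5]{Cas17}, such an $X$ is the Fano model of $\Bl_pY$ for some smooth Fano $4$-fold $Y$. We call a smooth Fano $4$-fold $Y$ {\bf admissible} if $\Bl_pY$ has a Fano model for some $p\in Y$.

\begin{thm}\label{main}
Every admissible $4$-fold $Y$ is one of the following:
\begin{enumerate}[$(i)$]
\item $W_r$ with $0\leq r\leq 7$ \emph{(8 families)};
\item a Fano $4$-fold of even index, other than $\pr^1\times V$ with $V$ a del Pezzo $3$-fold of degree $\leq 3$, and other than those of Picard number $1$, index $2$ and genus $\leq 4$ \emph{(22 families)};
\item a blow-up $\Bl_SY_0$ along a smooth surface as in Table \ref{tab} \emph{(17 families)}.
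\end{enumerate}
Conversely, all the $4$-folds in $(ii)$ and $(iii)$ are admissible, and so are those in $(i)$ for general points.
\end{thm}

In the first four rows of the table, $Y_0=W_r$ is obtained from $r\leq 2$ points $q_i$. There $S$ is the transform of a surface $A$ of degree $a$ in a hyperplane $H\subset\pr^4$, with multiplicity $\mu_i$ at $q_i$ and not containing the line $\overline{q_1q_2}$; by $\mu_i=0$ we mean that $q_i\notin H$. In the last two rows $P_b:=\pr_{\pr^3}(\ol\oplus\ol(b))$, and $S$ has degree $a$ in a section $H\cong\pr^3$ with normal bundle $\ol(b)$.

\begin{table}[ht]
\caption{The $4$-folds in Theorem \ref{main}$(iii)$.}\label{tab}
\begin{tabular}{clcl}
\hline
$Y_0$ & $(a)$ or $(a;\mu_i)$ & $\rho_Y$ & $h^0(Y,-K_Y)$\\
\hline
$\pr^4$ & $(1),\ (2),\ (3),\ (4)$ & 2 & $105,\ 90,\ 80,\ 74$\\
$W_1$ & $(1;0),\ (2;0),\ (3;0)$ & 3 & $90,\ 75,\ 65$\\
$W_1$ & $(1;1),\ (2;1),\ (2;2),\ (3;2)$ & 3 & $96,\ 81,\ 84,\ 74$\\
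$W_2$ & $(1;1,0),\ (2;1,1),\ (2;2,0)$ & 4 & $81,\ 72,\ 69$\\
$P_0$ & $(2)$ & 3 & $80$\\
$P_2$ & $(1),\ (4)$ & 3 & $101,\ 55$\\
\hline
\end{tabular}
\end{table}

The fourth row shows that the number $5$ in Theorem \ref{bound} cannot be lowered. We also obtain the sharp form of \cite[Th.~1.2]{Cas17}.

\begin{corollary}\label{many}
Let $Y$ be a normal, $\Q$-factorial projective $4$-fold with $\rho_Y=1$, whose blow-up at $r\geq 1$ distinct smooth points has a Fano model. Then $Y\cong\pr^4$ and $r\leq 8$, or $Y$ is a smooth quadric $Q^4$ and $r\leq 3$, or $Y$ is smooth of index $2$ and genus $5\leq g\leq 10$ and $r=1$. All these cases occur.
\end{corollary}

Many entries of the list are familiar Fano $4$-folds. Those in $(ii)$ come from the work of Mukai and Wi\'sniewski \cite{Muk,Wis}, and several of those in $(iii)$ appear in \cite{BCW}, \cite[Ex.~3.4]{CD} and \cite[Ex.~6.2]{Cas17}. Our main point is that the list is complete.

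The proof starts from an observation in \cite{Cas17}: no connected curve of anticanonical degree $3$ passes through $p$. We use it to locate the rational curves of low odd degree in $Y$. After the preliminaries of Section \ref{prel}, in Section \ref{low} we describe the divisors covered by curves of degree $3$. We also study the curves of degree $2$ through a general point, following Hwang's ideas on webs \cite{Hwa}.

Sections \ref{without} and \ref{with} treat the case where $Y$ is not itself the Fano model of the blow-up of a point. If no divisor is covered by curves of degree $1$, then $Y$ is $\pr^4$ or has even index. Otherwise $Y$ is the blow-up of a surface; here we rely on \cite{Cas12,CD}. Section \ref{end} completes the induction on $\rho_Y$, and Section \ref{examples} constructs the Fano models.

\section{Notation and preliminaries}\label{prel}
\noindent We use the terminology of \cite{Cas17}; in particular a SQM is a small $\Q$-factorial modification. ``General'' means very general. The {\bf degree} of a curve is its anticanonical degree. The {\bf rank} of a closed subset $Z\subseteq Y$ is the dimension of the span $\N(Z,Y)\subseteq\N(Y)$ of its curves.

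\subsection{Flips}\label{flips}
Let $X$ be a smooth Fano $4$-fold and $X\dasharrow X^+$ a SQM. By \cite[Th.~2.7]{Cas17}, $X^+$ is smooth, and is obtained by replacing disjoint \emph{exceptional planes} ($\pr^2$ with normal bundle $\ol(-1)^{2}$) with disjoint \emph{exceptional lines} $\ell_j$ ($\pr^1$ with normal bundle $\ol(-1)^{3}$). The blow-ups of the planes and of the lines coincide. Let $C^+\subset X^+$ be an irreducible curve other than the $\ell_j$, with transform $C\subset X$. Let $b_j\geq 0$ be its intersection number with the exceptional divisor over $\ell_j$. For every divisor $H$ we have
\begin{equation}\label{flip}
H^+\cdot C^+=H\cdot C-\sum b_j\,H^+\cdot\ell_j,\quad\text{so}\quad \deg C^+=\deg C+\sum b_j\geq 1+\sum b_j.
\end{equation}
A curve of $X$ on which a movable divisor is negative lies in an exceptional plane \cite[Rem.~2.10]{Cas17}.

A prime divisor of $X$ is {\bf of type $(3,0)^{sm}$} if on some SQM it is the exceptional divisor of the blow-up of a smooth point. Then $X$ is the Fano model of $\Bl_pY$ with $Y$ smooth and Fano. The point $p$ lies on no connected curve of degree $1$ or $3$ and on finitely many curves of degree $2$, and $h^0(-K_X)=h^0(-K_Y)-15$ \cite[Prop.~3.3, 4.5, Lemmas 3.11, 3.12, 4.4]{Cas17}.

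\subsection{Families of rational curves}
Let $Y$ be a smooth Fano $4$-fold. A {\bf $d$-curve} is an irreducible rational curve of degree $d$. A {\bf $d$-chain} is a connected effective cycle of degree $d$ with rational components. A \emph{family} is an irreducible component of the space of $d$-curves, and its \emph{members} include the limit chains. It is \emph{unsplit at $x$} if all its members through $x$ are integral. We use the following standard facts \cite[Ch.~II, IV]{Kol}.
\begin{enumerate}[(R1)]
\item Stable maps of genus $0$ and degree $d$ move in dimension $\geq d+1$, and in dimension $\geq d-2$ through a given point. A rational curve $C$ in a prime divisor $B$, meeting its smooth locus, moves in $B$ in dimension $\geq\deg C-B\cdot C$.
\item A positive-dimensional family of rational curves through two points degenerates to a stable map with the two points on different non-contracted components. Hence, if a family is unsplit at $x$, an $e$-dimensional subfamily through $x$ sweeps out a set of dimension $e+1$.
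\item On the locus of a complete family of chains meeting a closed set $Z$, every curve is numerically a combination of curves in $Z$ and of components of the chains. In particular the set in (R2) has rank $1$.
\item Rational curves through a general point are free, and a general deformation of a free curve avoids any given subset of codimension $2$. A free $2$-curve has trivial normal bundle, so it cannot move with a point fixed.
\item A Fano $n$-fold with a covering family of degree $n+1$, unsplit at a general point, is $\pr^n$ \cite{CMS}.
\end{enumerate}

The locus of a family of $1$-curves is either a prime divisor, called a {\bf $1$-divisor}, or a surface of rank $1$, called a {\bf plane}. We write $\Lambda$ for the union of all $1$-curves, and $\T\subseteq\Lambda$ for the union of the $1$-divisors.

A family of $2$-curves is unsplit outside $\Lambda$. So if its locus is neither $Y$ nor contained in $\Lambda$, then it is a divisor. In that case either the family has dimension $3$, or it joins two general points of the divisor, which then has rank $1$.

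\begin{lemma}[\cite{Cas12}, Lemmas 2.6--2.8]\label{span}
Let $\Theta\subset Y$ be a prime divisor. There are pairwise disjoint smooth divisors $T_1,\dots,T_k$, $k\geq 0$, which are $\pr^1$-bundles whose fibers $\alpha_j$ satisfy $T_j\cdot\alpha_j=-1$ and $\Theta\cdot\alpha_j>0$, such that $\N(Y)$ is spanned by $\N(\Theta,Y)$, the $\alpha_j$, and possibly a free $2$-curve $f$ with $\Theta\cdot f>0$.
\end{lemma}
\noindent The $\alpha_j$ and $f$ generate those rays of a $K$-negative MMP for $-\Theta$ that are not spanned by curves in the transform of $\Theta$. A divisor class vanishing on them and on $\N(\Theta,Y)$ descends at every step, and finally to a variety dominated by $\Theta$. So it is zero, which gives the spanning statement.

\subsection{Admissible $4$-folds}
Having a Fano model is an open condition in a smooth projective family of $4$-folds, and the models form a smooth family. Indeed exceptional lines are rigid and unobstructed. So we can blow them up in the family and contract the divisors $\pr^1\times\pr^2$ onto $\pr^2$, by the Fujiki--Nakano criterion, and ampleness of $-K$ is open. Hence admissibility is open, and the point $p$ can be taken general.

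From now on $Y$ is admissible, $p\in Y$ is general, and $X$ is the Fano model of $\Bl_pY$. We denote by $f_1,\dots,f_s$, with $s\geq 0$, the $2$-curves through $p$.

\begin{lemma}\label{adm}
\begin{enumerate}[(1)]
\item No $1$-curve and no $3$-chain passes through a general point. In particular $f_i\cap\Lambda=\emptyset$, and $T\cdot f_i=0$ for every $1$-divisor $T$.
\item For some $k>0$, the divisors in $|-kK_Y|$ of multiplicity $>3k$ at a general point form a non-empty linear system without fixed components.
\item If $Y=\Bl_SY_0$ with $Y_0$ smooth Fano and $S$ a smooth irreducible surface, then $\Bl_pY_0$ has a Fano model $X_0$, and $X=\Bl_SX_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) see \S\ref{flips}. If $D\subset X$ is the divisor over $p$, then $-kK_X-D$ is very ample for $k\gg0$, which gives (2). In (3) the exceptional divisor $T$ is a $1$-divisor, so $Y\dasharrow X$ is an isomorphism near $T$ by \eqref{flip}. Then $-K_X+T$ is nef, and vanishes exactly on the fibers of $T\to S$. It defines the required contraction.
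\end{proof}

\section{Curves of low degree}\label{low}
\noindent We first study the curves $f_i$ and the $4$-curves obtained by smoothing pairs of them. Then we describe the divisors covered by $3$-curves.

\subsection{Curves of degree $2$ and $4$}
A {\bf quartic divisor} of class $\gamma$ is a prime divisor $G$ swept out by an irreducible family of $4$-curves $\gamma$ through $p$. A degenerate member through $p$ has the form $f_i+c$, where $c\not\subset\Lambda$ is a $2$-curve. Therefore $\N(G,Y)$ lies in the span of $\gamma$ and the $f_i$, and $G$ meets a $1$-divisor $T$ if and only if $T\cdot\gamma>0$.

\begin{lemma}\label{meets}
If $\T\neq\emptyset$, then every prime divisor meets $\T$. In particular there is no quartic divisor of class $f_i+f_j$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{span} to a $1$-divisor. The curve $f$ does not occur, by Lemma \ref{adm}(1), so $\N(\T,Y)=\N(Y)$.
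\end{proof}

The next two statements are modelled on \cite[\S 6]{Hwa}.

\begin{lemma}\label{web}
Suppose that there is no quartic divisor of class $f_i+f_j$, for any $i\neq j$.
\begin{enumerate}[(1)]
\item For $i\neq j$, the curves $f_i$ and $f_j$ are the two rulings through $p$ of a surface $\Sigma_{ij}$, the birational image of an immersion $\pr^1\times\pr^1\to Y$ with trivial normal bundle.
\item If a member of a covering family of $2$-curves meets $f_i$, then it is free.
\end{enumerate}
\end{lemma}
\begin{proof}
The stable map $f_i\cup f_j$ through $p$ is unobstructed and smoothable. By assumption its deformations through $p$ sweep out only a surface $\Sigma$. This surface is swept out by the deformations of $f_j$ that meet $f_i$, and also by those of $f_i$ that meet $f_j$. So it does not change when $p$ moves along $f_i$ or $f_j$, and $p$ is a general point of $\Sigma$. Let $\nu\colon\Sigma'\to\Sigma$ be the minimal resolution of the normalization. On $\Sigma'$ both curves are free, and $f_i+f_j$ is nef and big.

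Since $\Sigma$ moves in a covering family, $d\nu$ and two general first order deformations give a non-zero section of $K_{\Sigma'}-\nu^*K_Y$. Its divisor $E$ is orthogonal to $f_i+f_j$. If $E\neq0$, the Hodge index theorem gives a component $\Gamma$ with $E\cdot\Gamma<0$. Then $\Gamma$ is a $(-1)$-curve contracted by $\nu$, which is absurd. So $E=0$, the map $\nu$ is an immersion with trivial normal bundle, and $\Sigma'$ is a del Pezzo surface. Its $(-1)$-curves map to $1$-curves, so they miss $f_i+f_j$. This forces $\Sigma'\cong\pr^1\times\pr^1$.

For (2), the evaluation map of the family is finite over a neighbourhood of $f_i$, by (R4). So every component of the inverse image of $f_i$ dominates $f_i$. The corresponding members are $f_i$ itself or rulings of some $\Sigma_{ij}$, hence they are free.
\end{proof}

\begin{corollary}\label{prime}
If $\rho_Y=1$ and $Y\not\cong\pr^4$, then $Y$ has a quartic divisor.
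\end{corollary}
\begin{proof}
If $s=0$, then by (R5) the rational curves of minimal degree through $p$ are $4$-curves, and they sweep out a divisor. Let $s>0$ and suppose that there is no quartic divisor. Since $f_1$ meets every prime divisor at a general point, Lemma \ref{web}(2) shows that the evaluation map of its family has no branch divisor. As $Y$ is simply connected, this map is birational. Then $f_1$ is disjoint from a divisor pulled back from the parameter space, contradicting $\rho_Y=1$.
\end{proof}

\subsection{Curves of degree $3$}
A {\bf $3$-divisor} is a prime divisor $B\not\subset\Lambda$ covered by $3$-curves. By (R2), two points outside $\Lambda$ lie on finitely many $3$-curves. So, by (R1) and Lemma \ref{adm}(1), a family of $3$-curves not contained in $\Lambda$ has dimension $4$, its locus is a $3$-divisor $B$, and it joins two general points of $B$. In particular there are finitely many $3$-divisors.

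\begin{lemma}\label{smoothing}
Let $c\not\subset\Lambda$ be a $2$-curve meeting a $1$-curve $\alpha$. If the pairs of deformations of $c$ and $\alpha$ that still meet form a family of dimension $\leq3$, then $c\cup\alpha$ lies in a $3$-divisor.
\end{lemma}
\begin{proof}
The stable map $c\cup\alpha$ moves in dimension $\geq 4$, so it is a limit of $3$-curves. These are not contained in $\Lambda$.
\end{proof}

\begin{lemma}\label{joined}
Suppose that two general points of a prime divisor $B$ lie on an irreducible curve $C\subset B$ of degree $\leq 3$. Then $B\cdot C\leq 0$ and $B$ is fixed.
\end{lemma}
\begin{proof}
Let $b\in B$ be general. Specializing Lemma \ref{adm}(2), we get an effective $\Q$-divisor $tB+\Delta\equiv-K_Y$ of multiplicity $>3$ at $b$, with $B\not\subset\operatorname{Supp}\Delta$. For a general $C$ through $b$ we have $3-tB\cdot C\geq\Delta\cdot C>3-t$. Hence $B\cdot C\leq0$.

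Suppose that $B$ is movable. Then $B\cdot C=0$, so the rational contraction defined by $B$ sends $B$ to a point. Thus its target is $\pr^1$, and $B$ supports a fiber, which is reduced by \cite{GHS}. So $B$ moves in a pencil $B_u$. By Lemma \ref{adm}(2), for general $u$ the restriction of $-kK_Y$ to $B_u$ has a non-zero section of multiplicity $>3k$ at a general point. By semicontinuity the same holds on $B$ at $b$. But such a section vanishes on every $C$ through $b$, a contradiction.
\end{proof}

\begin{lemma}\label{fixed}
Let $B\not\subset\Lambda$ be a fixed prime divisor, not of type $(3,0)^{sm}$. Let $Y\dasharrow Y^+\stackrel{g}{\to}Y_1$ be a MMP for $B$, and $B^+$ the exceptional divisor of $g$. Then $B^+$ is covered by $2$-curves $c$ contracted by $g$, and one of the following holds:
\begin{enumerate}[(a)]
\item $g$ is the blow-up of a smooth curve in a smooth $4$-fold, and $B^+\cdot c=-1$;
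\item $B^+$ is a quadric $Q\subset\pr^4$ of rank $\geq 4$, with normal bundle $\ol(-1)$;
\item $Y^+=Y$, $B$ is contracted to a point, and $B\cdot c=-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c$ have minimal degree among the contracted rational curves through a general point of $B^+$. Then $\deg c\geq 2$, and by (R1) and (R2) we have $\deg c-B^+\cdot c-1\leq 3$. If $B^+\cdot c=-1$, the ray has length $\deg c\in\{2,3\}$. The classification of such rays \cite[\S 5]{AO}, with \cite[Lemma 2.19]{Cas17}, gives (a) or (b). Otherwise $\deg c=2$, $B^+\cdot c=-2$, and the members through any point cover $B^+$. An exceptional line would meet $B^+$, and by \eqref{flip} it would make $B$ a $1$-divisor. So we have (c).
\end{proof}

Let $\widetilde\pr^3$ be the blow-up of $\pr^3$ along a line.

\begin{proposition}\label{cubic}
Let $B$ be a $3$-divisor, not of type $(3,0)^{sm}$. Then $\T\neq\emptyset$, and $B$ is the blow-up of $B^+$ at $k$ smooth points, where $(B^+,k)$ is one of
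\[
(\widetilde\pr^3,0),\ (Q,1)\quad\text{\emph{(first kind)}},\qquad(\widetilde\pr^3,1),\ (Q,2)\quad\text{\emph{(second kind)}}.
\]
\end{proposition}
\begin{proof}
Let $\lambda$ be a general $3$-curve in $B$. By Lemma \ref{joined} and (R1), $B$ is fixed and $B\cdot\lambda\in\{-1,0\}$. So we are in case (a) or (b) of Lemma \ref{fixed}. Set $m_j:=B^+\cdot\ell_j\geq1$ and $\xi:=B^+\cap\bigcup\ell_j$, as a scheme.

By \eqref{flip}, a curve $c$ through $x\in\xi$ meets $\xi$ in length one, and becomes a $1$-curve in $Y$. As $B\not\subset\Lambda$, the scheme $\xi$ is finite and avoids the singular point of $Q$. These $1$-curves sweep out a surface $R_x\subset B$, and $B$ is non-negative on them. Each component of $R_x$ also contains curves on which $B$ is negative, so it is not a plane. Hence $R_x\subset\T$.

\smallskip\noindent\emph{Case (a).}
Let $\kappa$ be the degree of the blown-up curve, which is rational. A minimal section $\sigma$ of the $\pr^2$-bundle $B^+$ satisfies $\deg\sigma-B^+\cdot\sigma=-K_{B^+}\cdot\sigma\leq2$, with equality only if such sections cover $B^+$. Moreover $\deg\sigma\geq1$, and $B^+$ is not covered by $1$-curves. Hence $\kappa=\deg\sigma+2B^+\cdot\sigma\geq1$. If $\lambda$ has degree $d\geq 1$ over the blown-up curve, then \eqref{flip} applied to $-K_Y+2B$ gives
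\[
0<d\kappa=3+2B\cdot\lambda-\sum b_j(2m_j-1).
\]
So $b_j=0$ when $m_j\geq2$, and $\lambda$ lies in the smooth locus of $B$. As $\lambda$ is free in $B$ but not in $Y$, we get $B\cdot\lambda=-1$. Then $d=\kappa=1$ and all $b_j$ vanish. Thus $\lambda$ is a section with normal bundle $\ol(1)^2$ in $B^+$. This means that $B^+\cong\widetilde\pr^3$ and $\lambda$ is a line. The exceptional divisor $R_0$ of $\widetilde\pr^3\to\pr^3$ is covered by $1$-curves and has rank $2$. So $R_0\subset\T$ and $R_0\cap\xi=\emptyset$.

Let $x\in\xi$. The lines through $x$ become $2$-curves $f'$ covering $B$. Their deformations in $B$ are again lines through $x$, because $B^+$ contains no exceptional line. They form a family of dimension $2$, so by (R1) they belong to a family covering $Y$. Hence a general $f'$ misses $\T$. It would meet $R_{x'}$ for any other $x'\in\xi$, so $\xi$ is supported at $x$.

If $\xi$ is not reduced, then $B\cdot f'>0$, so $f'$ is free by Lemmas \ref{meets} and \ref{web}(2). But the lines through $x$ in a plane containing the tangent direction of $\xi$ have transforms through a common point. This contradicts (R4), so $\xi$ is reduced.

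\smallskip\noindent\emph{Case (b).}
Here $\xi\neq\emptyset$, because curves in $Q$ have even degree. The conics containing a subscheme $\xi'\subseteq\xi$ of length $2$ become $2$-curves $f'$ covering $B$. As before, a general $f'$ misses $\T$, hence it misses every $R_x$. So $\xi$ and $\xi'$ have the same support, for every choice of $\xi'$. It remains to exclude that there is a single exceptional line, with $m:=m_1\geq2$. Let $\Pi$ be the corresponding exceptional plane.

Let $V$ be a family covering a $1$-divisor and containing a general ruling $\alpha$ of $R_x$. We have $B\cdot\alpha=m-1>0$. By \eqref{flip}, a member of $V$ that meets $\Pi$ becomes negative on $B^+$, and is therefore a line of $Q$ meeting $\xi$. Such members form a family of dimension $1$, so $\dim V=2$. A general member $\alpha'$ then meets $B$ at a point outside $\Pi$. This point varies with $\alpha'$, since the rulings of $R_x$ are disjoint outside $\Pi$. Apply Lemma \ref{smoothing} to $\alpha'$ and a general $c$ through the point. We find that $\alpha'$ lies in a $3$-divisor. Then the locus of $V$ is a $3$-divisor, which is absurd.
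\end{proof}

\begin{parg}\label{list}
Let $B$ be as in Proposition \ref{cubic}. Among the surfaces $R_0,R_x\subset\T$, a divisor of the first kind contains one, $R$. A divisor of the second kind contains two, $R$ and $R'$, and they meet. We take $R=R_0$ when $B^+=\widetilde\pr^3$. Let $h$ be the hyperplane class, and $\Pi$ the sum of the exceptional planes. Then $B_{|B}=\Pi-h$, and $-K_{Y|B}$ is $3h-R-\Pi$ or $2h-\Pi$. For $(Q,1)$ we have $R=h-2\Pi$, and in the second kind $R+R'$ is a positive multiple of $h-\Pi$. We read off the following facts.
\begin{enumerate}[(1)]
\item The $1$-curves of $B$ outside $\Pi$ are the rulings $\alpha,\alpha'$ of $R,R'$, and $B$ has degree $0$ on them.
\item The $2$-curves covering $B$ are the curves $c$, which meet $R$, and in the second kind the curves $f'\equiv\alpha+\alpha'$. Exactly one $f'$ passes through a general point of $B$; it is free, it meets $\Pi$, and $B\cdot f'=0$.
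\item If a curve $\Gamma\subset B$ misses $\T$, then $B\cdot\Gamma\leq0$.
\item If one of $R,R'$ meets a general $c$, then it misses some $3$-curve of $B$.
\end{enumerate}
\end{parg}

\begin{corollary}\label{two}
Let $B$ be as in Proposition \ref{cubic}. At most one $f_i$ has $B\cdot f_i>0$, and at most one has $B\cdot f_i=0$; thus $s\leq2$. If $B$ is of the first kind, then $Y$ has a fixed $1$-divisor.
\end{corollary}
\begin{proof}
The surfaces $\Sigma_{ij}$ miss $\T$. If $B$ is positive on $f_i$ and $f_j$, then it is ample on $\Sigma_{ij}$, and a curve in $B\cap\Sigma_{ij}$ contradicts (3). If $B\cdot f_i=0$, the members of its family through a general point of $B$ lie in $B$ and miss $\T$. By (2) the only one is the free curve $f'$, so there is only one such $f_i$.

In the first kind, let $T$ be a $1$-divisor covered by deformations of $\alpha$. Since $B\cdot\alpha=0$, the set $T\cap B$ is a union of such curves. So $T_{|B}$ is a positive multiple of $R$, and $T\cdot\alpha<0$.
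\end{proof}

\section{The case without $1$-divisors}\label{without}
\noindent In this section we prove the following. The main step is to show that there are no $1$-curves at all: they would produce $5$-curves through $p$, to which (R5) applies.

\begin{proposition}\label{noT}
If $\T=\emptyset$ and $Y$ has no divisor of type $(3,0)^{sm}$, then $Y\cong\pr^4$ or $Y$ has even index.
\end{proposition}
\begin{proof}
By Proposition \ref{cubic} there is no $3$-divisor, so all $3$-curves lie in $\Lambda$.

Suppose first that $\Lambda=\emptyset$. A family of $5$-curves is then unsplit everywhere, hence covering, and it gives $Y\cong\pr^4$. If there is none, then by bend and break all rational curves have even degree. The group $H_2(Y,\Z)$ of a Fano $4$-fold is generated by curves \cite{HV}, and hence by rational curves \cite{TZ}. So the index is even.

Now assume that $\Lambda\neq\emptyset$; we derive a contradiction. Note that $\Lambda$ is a finite union of planes, and that the $1$-curves through any point form a family of dimension $\leq1$.

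\smallskip\noindent\emph{Step 1. If some prime divisor has rank $1$, then $\rho_Y=1$.}
Otherwise, by \cite[Lemma 3.1]{CD} and since $\T=\emptyset$, $Y$ is a conic bundle without singular fibers. The fibers meeting a plane form a family of dimension $2$, so Lemma \ref{smoothing} gives a $3$-divisor.

It follows that every family of $2$-curves not contained in $\Lambda$ has dimension $3$. Indeed a larger one would cover a divisor of rank $1$, which is fixed by Lemma \ref{joined}.

\smallskip\noindent\emph{Step 2. There is a $5$-chain through $p$.}
If $\rho_Y=1$, the quartic divisor of Corollary \ref{prime} meets $\Lambda$, and we are done. So we may assume that no prime divisor has rank $1$. Let $C\not\subset\Lambda$ be a rational curve meeting $\Lambda$, of minimal degree $d$. By bend and break, $d\in\{2,4,5\}$.

If $d\geq4$, then $C$ moves in dimension $\geq d$ while meeting a plane, and these curves are unsplit outside $\Lambda$. If they cover $Y$, we are done. If not, those through a general point of their locus sweep out a divisor of rank $1$, which is excluded.

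Let $d=2$. By Lemma \ref{smoothing}, there is an irreducible $3$-dimensional family of $2$-curves $C\not\subset\Lambda$, each with a marked point on a plane $\Pi$. Its locus $Z$ is a divisor. Let $\Pi_0\subseteq\Pi$ be the closure of the set of marked points, and $\alpha\subset\Pi$ a $1$-curve. By (R2), the curves through a general point of $Z$ meet $\Pi_0$ along a curve, so $C\equiv2\alpha$.

Let $\Gamma$ be a general hyperplane section of $\Pi_0$. The members meeting $\Gamma$ still cover $Z$. A plane whose $1$-curves are not equivalent to $\alpha$ meets $\Pi$ in a finite set, so it misses $\Gamma$. Hence all components of these members are proportional to $\alpha$. By (R3), $Z$ has rank $1$, which is excluded.

\smallskip\noindent\emph{Step 3. Reducible $5$-chains through $p$.}
Since $f_i$ misses $\Lambda$, such a chain is $\gamma+\alpha$ or $f_i+c+\alpha$. Here $\alpha$ is a $1$-curve, $\gamma$ is a $4$-curve through $p$ meeting $\alpha$, and $c$ is a $2$-curve meeting $f_i$ and $\alpha$. We call $\alpha$ and $c$ the \emph{far} components.

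The curves $\gamma$ form a family of dimension $\leq1$, by (R4). So do the curves $c$. Indeed their family either covers $Y$, with evaluation map finite over $f_i$, or has dimension $3$ and covers a divisor which $f_i$ meets at general points. Hence the reducible chains form a family of dimension $\leq2$, and their far components sweep out a set of dimension $\leq2$.

By Step 2 and (R1), there is therefore a $3$-dimensional family of $5$-curves through $p$. Compactify it by stable maps. After a finite base change we get a family $\pi\colon U\to M$, with $U$ and $M$ normal and projective, an evaluation map $\mu\colon U\to Y$, and a section $\sigma$ mapped to $p$. The map $\mu$ is generically finite by (R2), because a general point of a general $5$-curve lies on no $1$-curve or $3$-chain, hence on no far component.

\smallskip\noindent\emph{Step 4. The fibers of $\pi$ are irreducible.}
Set $\psi:=-\sigma_{|\sigma}$. The section $\sigma$ is contracted by $\mu$, while the components of fibers meeting it are not. So $\psi$ is nef, by the Hodge index theorem over each curve of $M$. Hence $L:=\sigma+\pi^*\psi$ is nef.

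The divisor $5L+\mu^*K_Y$ is trivial on $\sigma$ and on the generic fiber. So it is linearly equivalent to a Cartier divisor $\Delta$ that misses $\sigma$ and does not dominate $M$. The support of $\Delta$ consists of far components, so $\Delta$ is $\mu$-exceptional. It is also $\mu$-nef, hence $\Delta\leq0$ by the negativity lemma \cite[Lemma 3.39]{KM}. If $C$ is the component of a fiber that meets $\sigma$, we get $5-\deg C=\Delta\cdot C\leq0$. So $C$ is the whole fiber.

Now (R5) gives $Y\cong\pr^4$, contradicting $\Lambda\neq\emptyset$.
\end{proof}

\section{The case with $1$-divisors}\label{with}
\noindent The aim of this section is the following result.

\begin{proposition}\label{T}
Suppose that $\T\neq\emptyset$, that $Y$ has no divisor of type $(3,0)^{sm}$, and that every admissible $4$-fold of smaller Picard number is listed in Theorem \ref{main}. Then $Y$ is in Table \ref{tab}.
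\end{proposition}

We first determine the admissible blow-ups of $W_r$ along a surface, for $r\leq 2$. Then we distinguish two cases, according to whether some divisor has rank $1$.

\subsection{Blow-ups of $W_r$}
\begin{lemma}\label{surfaces}
Let $r\leq2$, and let $S\subset W_r$ be a smooth irreducible surface such that $Y=\Bl_SW_r$ is admissible. Then $Y$ is in Table \ref{tab}.
\end{lemma}
\begin{proof}
By Lemma \ref{adm}(3), $X=\Bl_SW_{r+1}$. As $X$ is Fano, a $1$-curve of $W_{r+1}$ that meets $S$ lies in $S$. For $r=2$, consider the exceptional plane $L$ arising from $\overline{q_1q_2}$, and the transform $P$ of the plane $\langle p,q_1,q_2\rangle$. Then $P$ is an exceptional plane which meets $L$ and the divisor over $p$. So $S$ misses $P$, and therefore also $L$.

Let $E_i$ be the divisor over $q_i$. The lines through $q_i$ give free $2$-curves meeting $E_i$, so $E_i$ is not a $1$-divisor of $Y$. Suppose that $S\subset E_i$. If $r=2$, the lines of $E_i$ through the point on $\overline{q_1q_2}$ have degree $2$ in $W_2$ and meet $S$, which is impossible. If $r=1$, then $S$ is a plane in $E_1\cong\pr^3$. In this case $Y$ is also the blow-up of $P_2$ with $a=1$.

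Otherwise $S$ is the transform of a surface $A\subset\pr^4$, of degree $a$ and multiplicity $\mu_i$ at $q_i$. If $A$ spans $\pr^4$, its secant lines give a covering family of degree $\leq3$ meeting $\T$, against Lemma \ref{adm}(1). So $A$ lies in a hyperplane $H$, which we take general if $a=1$. A general line in $H$ has degree $5-a$ in $Y$, so $a\leq4$.

If $q_i\notin H$, the lines through $q_i$ meet $H$. So $H$ is not a $1$-divisor, and $a\leq3$. If $q_i\in H$, the lines in $H$ through $q_i$ have degree $2-a+\mu_i$, and the lines in $H\cap E_i$ have degree $3-\mu_i$. So $a-1\leq\mu_i\leq2$. Finally, if $r=2$, then $S\cap P=\emptyset$ gives $a=\mu_1+\mu_2$. These conditions leave the first four rows of the table.
\end{proof}

In the rest of the section $Y$ is as in Proposition \ref{T}.

\subsection{Divisors of rank $1$}
Suppose that some prime divisor has rank $1$.

If $\rho_Y=1$, then $\T$ is ample. By \eqref{flip} it misses the exceptional lines of $\Bl_pY$, so there are none and $\Bl_pY$ is Fano. By \cite{BCW}, $Y$ is $\pr^4$ or $Q^4$, and these contain no $1$-curves. So $\rho_Y\geq2$, and by \cite[Lemma 3.1, Th.~3.8]{CD} one of the following holds, with $Y_0$ and $Z$ smooth Fano varieties of Picard number $1$:
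\begin{enumerate}[(A)]
\item $Y=\Bl_SY_0$, with $S$ a smooth surface;
\item $\rho_Y=2$ and $Y$ is a conic bundle over $Z$;
\item $Y$ is the blow-up of $\pr_Z(\ol\oplus\ol(b))$, $b\geq0$, along a smooth divisor of degree $a\geq1$ in a section with normal bundle $\ol(b)$.
\end{enumerate}

In case (A), $Y_0$ is admissible. A quartic divisor of $Y_0$ would lift to a quartic divisor of $Y$ whose class is orthogonal to the exceptional divisor. So it would miss $S$, although it is ample. Hence $Y_0\cong\pr^4$ by Corollary \ref{prime}, and Lemma \ref{surfaces} applies.

In cases (B) and (C) we have a conic bundle $\pi\colon Y\to Z$. Let $\Gamma\subset Z$ be a general free rational curve of minimal degree $d$. By the classification of Fano $3$-folds, $d=2$, or $\Gamma$ is a line in a quadric ($d=3$) or in $\pr^3$ ($d=4$). On the smooth surface over $\Gamma$, take a section $\sigma$ with minimal self-intersection. Then $\sigma^2\leq0$, and $\sigma^2<0$ if $\pi$ has singular fibers. Since $\sigma$ meets a general fiber, $\deg\sigma=d+\sigma^2\geq2$.

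In case (B) every $1$-divisor is the pull-back of an ample divisor of $Z$, so every free $2$-curve is a fiber. Hence $d=2$ is impossible in both cases. If $\pi$ is smooth, then $\sigma$ and a fiber generate $H_2(Y,\Z)$, so $\deg\sigma$ is odd. Suppose that $d=3$. Then either $\sigma^2=0$, or $\sigma^2=-1$ and there is a singular fiber. So $\sigma$, or $\sigma$ plus a component of a singular fiber, is a $3$-chain moving in a pencil. This contradicts Lemma \ref{adm}(1). Thus $Z\cong\pr^3$.

In case (C), $Y$ has two sections with normal bundles $\ol(-b)$ and $\ol(b-a)$. They are not $1$-divisors, so $b\leq2$ and $a\leq b+2$. The pairs $(b,a)$ and $(a-b,a)$ give the same $4$-fold when $a\geq b$. We obtain the second, fifth and sixth rows of the table.

In case (B), the curves $\sigma$ form a $4$-dimensional family of degree $2$ or $3$. They cover a divisor $B\not\subset\Lambda$ which dominates $Z$. Degree $3$ is impossible. Indeed the first kind gives a fixed $1$-divisor, and the second kind gives a free $2$-curve $f'$ with $B\cdot f'=0$.

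So $\deg\sigma=2$, and $\pi$ has singular fibers. The divisor $B$ has rank $1$ and is fixed by Lemma \ref{joined}, so we are in case (c) of Lemma \ref{fixed}. Then $K_B-\pi^*K_Z$ is numerically trivial, so the finite map $B\to\pr^3$ is \'etale, and $B$ is a section. It has different degrees on the two components of a singular fiber, contradicting $\rho_Y=2$.

\subsection{The fibration defined by the $2$-curves}
From now on no prime divisor has rank $1$. In particular $s\geq1$, since otherwise the curves of minimal degree through $p$ would give one.

\begin{parg}\label{theta}
Suppose that $s\geq2$ and that $\Sigma_{12}$ meets $\Lambda$. It misses $\T$, so it meets a plane. As $\Sigma_{12}$ varies, its rulings of class $f_1$ that meet this plane form a family of dimension $2$. By Lemma \ref{smoothing} they cover a $3$-divisor $\Theta$. By \ref{list}(2), $\Theta$ is of the second kind, with $f'\equiv f_1$. By Corollary \ref{two}, $s=2$ and $\Theta\cdot f_2>0$.

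Suppose instead that $\Sigma_{12}$ misses $\Lambda$. Consider the members of covering families of $2$-curves that meet $\Sigma_{12}$. They are irreducible and miss $\T$. If $s\geq3$, their locus contains a divisor, contradicting Lemma \ref{meets}.
\end{parg}

So $s\in\{1,2\}$. Set $\Phi:=f_1$ or $\Phi:=\Sigma_{12}$ accordingly. These subvarieties are immersed with trivial normal bundle, and exactly one passes through a general point. Hence they are the fibers of a proper morphism on an open subset of $Y$. Pulling back a very ample divisor, we get a movable divisor $M$ with $M\cdot f_i=0$. It is positive on every irreducible curve that meets a general $\Phi$ and is not contained in it.

Let $F\subsetneq\N(Y)$ be the span of the $f_i$. The next two lemmas complete the proof of Proposition \ref{T}.

\begin{lemma}
If $F$ has codimension $\geq2$, then $Y$ is in Table \ref{tab}.
\end{lemma}
\begin{proof}
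\emph{Step 1. There is a $3$-dimensional family of $2$-curves $c$ with $M\cdot c>0$, covering a divisor $B$ with $B\cdot f_i>0$ for some $i$.}
If $\Phi$ meets $\Lambda$, take $B=\Theta$ from \ref{theta}. Otherwise let $c\not\subset\Phi$ be a rational curve of minimal degree meeting $\Phi$. Its family is unsplit at the points of $\Phi$, and $M\cdot c>0$. If $\deg c\geq3$, its members through a point of $c\cap\Phi$ form a family of dimension $\geq2$; for degree $3$ this holds because they do not cover $Y$. This gives a divisor of rank $1$. So $\deg c=2$. The family is not covering, since $M\cdot c>0$, so it has the required properties.

\smallskip\noindent\emph{Step 2. A $\pr^1$-bundle.}
The chains $f_i+c$ through $p$ form a family of dimension $1$, so by (R1) they deform to $4$-curves through $p$. These sweep out a quartic divisor $G$. Otherwise (R2) would break them into two free $2$-curves, contradicting $M\cdot c>0$.

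Apply Lemma \ref{span} to $G$. Then $\N(Y)$ is spanned by $F$, $c$ and $\alpha_1,\dots,\alpha_k$, so $k\geq1$. Each $T_j$ meets $G$, hence $T_j\cdot c>0$. Apply Lemma \ref{smoothing} to a general $c$ and a fiber $\alpha_j$ meeting it. We find that $B$ is a $3$-divisor containing this fiber.

Now $B\cdot\alpha_j\geq0$, so $B\cdot\alpha_j=0$ by \ref{list}(1). Thus $T_j\cap B$ is a union of fibers, and it is $R$ or $R'$. It cannot be both, because then $f'\equiv2\alpha_j$ would be negative on $T_j$. As $R$ and $R'$ meet, $k=1$, and $F$ has codimension $2$. Write $T:=T_1$ and $\alpha:=\alpha_1$, and let $T\to S$ be the $\pr^1$-bundle.

\smallskip\noindent\emph{Step 3. Contracting $T$.}
We claim that $M$ is nef on $T$. Otherwise $T$ contains an exceptional plane on which $M$ is negative. As $M\cdot\alpha\geq0$, this plane dominates $S$, so $\rho_S=1$. Then $B_{|T}$ is nef, being the pull-back of an effective divisor of $S$. But the curves $c$ through a general point of $B$ meet $T$ along a curve proportional to $c$, and $B\cdot c<0$. This proves the claim.

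On the span of $F$ and $c$, the divisor $T$ is a positive multiple of $M$. So $T\cdot\Gamma\geq0$ for every curve $\Gamma\subset T\cap G$. Since $T\cap G$ dominates $S$, the divisor $-K_Y+T$ is nef and vanishes exactly on the fibers of $T\to S$. Hence $Y=\Bl_SY_0$ with $Y_0$ smooth and Fano. By Lemma \ref{adm}(3), $Y_0$ is admissible, so it is listed in Theorem \ref{main}.

By \ref{list}(4), $Y_0$ contains a $3$-curve, so it is not in $(ii)$. Its free $2$-curves span a hyperplane, orthogonal to the movable divisor induced by $M$. So it has no fixed $1$-divisor, and it is not in $(iii)$. Thus $Y_0=W_r$ with $r=\dim F\leq2$, and Lemma \ref{surfaces} applies.
\end{proof}

\begin{lemma}
The subspace $F$ is not a hyperplane.
\end{lemma}
\begin{proof}
Suppose that it is. Then every $1$-divisor is numerically a positive multiple of $M$, hence movable.

\smallskip\noindent\emph{Step 1. Every family of $1$-curves has dimension $2$.}
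Otherwise there is a $3$-dimensional family of $1$-curves $\alpha$ covering a divisor $T$. Those through a general $t\in T$ sweep out a surface $P_t$ of rank $1$. Take a member through $t$ of the family of $f_1$, and let $f_0\subset T$ be its component through $t$.

On a resolution of $T$, both $\alpha$ and $f_0$ are free. If they are not numerically proportional, the smoothings of $\alpha\cup f_0$ join two general points of $T$, against Lemma \ref{joined}. So $f_1\equiv\alpha+\alpha'$ for a $1$-curve $\alpha'$. If $T\cdot\alpha>0$, then $T\cdot\alpha'<0$, and $\alpha'$ lies in an exceptional plane $L\subset T$. By dimension every $\alpha$ meets $L$, so $P_t\cap L$ contains a curve. Then $\alpha\equiv\alpha'$, which is absurd. Hence $T\cdot\alpha=0$.

Let $\varphi\colon Y^+\to Z$ be the contraction defined by $M$, after a MMP for $M$. Its general fiber is $\Phi$, and the transform of $T$ is the inverse image of a divisor. The surfaces $P_t$ avoid the flips and are contracted. So $\Phi\cong\pr^1\times\pr^1$, and the fiber over a general point of $\varphi(T)$ is a union of surfaces $P_t$.

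Restrict $\varphi$ over a general curve in $Z$, to get a smooth $3$-fold. That fiber is connected in codimension one, and each of its components has rank $1$ in the $3$-fold. So all its curves are proportional, and it is irreducible. By Tsen's theorem, $-K_{Y^+}$ is divisible by $2$ on the $3$-fold, up to components of fibers. Then $\deg\alpha$ is even, a contradiction.

\smallskip\noindent\emph{Step 2. There is a fixed prime divisor.}
Otherwise $\Eff(Y)=\Mov(Y)$. Then every extremal ray of the dual cone is contracted by an elementary rational contraction of fiber type \cite[Cor.~2.25]{Cas13}. Choose a ray on which $M$ is positive, and a $K$-negative resolution of the contraction. Its general fiber is a Fano manifold of dimension $\leq3$. The general minimal rational curves of the fiber give free curves of the same degree in $Y$. This degree is neither $2$ nor $3$, so the fiber is $\pr^3$ by (R5). It meets no exceptional line, since the lines through such a point would give a covering family of $3$-curves in $Y$. So it is a divisor of rank $1$ in $Y$, which is excluded.

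\smallskip\noindent\emph{Step 3. Conclusion.}
Let $B$ be a fixed prime divisor. It is not proportional to $M$, so we may assume that $B\cdot f_1>0$. Then $B\not\subset\Lambda$, and $B$ is as in Lemma \ref{fixed}(a) or (b). A general curve $c$ meets a general $\Phi$ and is not free, so $M\cdot c>0$.

Let $T$ be any $1$-divisor. A general $c$ meets $T$ at a general point $x$ of a surface in $B\cap T$. This surface contains curves proportional to $c$. It is not a plane, because $B\cdot c=-1$ is odd. By Step 1, finitely many $1$-curves pass through $x$. By Lemma \ref{smoothing}, $B$ is a $3$-divisor and contains all of them. Hence $B\cdot\alpha\leq0$ for every family of $1$-curves $\alpha$ covering a divisor.

By Corollary \ref{two}, $B$ is of the second kind, so $s=2$ and $f'\equiv f_2$. The surface $\Sigma_{12}$ meets $B$ along curves $f'$, hence it meets an exceptional plane. By \ref{theta}, $f_1$ is numerically the sum of the two rulings of $\Theta$, and each of them moves in a family covering a divisor. Then $B\cdot f_1\leq0$, a contradiction.
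\end{proof}

\section{Proof of the main results}\label{end}
\noindent We first rule out the six families excluded from Theorem \ref{main}$(ii)$, and then run the induction. Besides $Q^4$, the Fano $4$-folds of even index form $9$ families with $\rho=1$, of genus $2,\dots,10$, and the following $18$ families \cite{Muk,Wis}, \cite[\S12.7]{IP}:
\begin{enumerate}[--]
\item $\pr^1\times V$, with $V$ a Fano $3$-fold of even index ($9$ families);
\item a double cover of $\pr^2\times\pr^2$ branched in degree $(2,2)$, and a divisor of degree $(1,1)$ in $\pr^2\times Q^3$;
\item a divisor of degree $(1,2)$ in $\pr^2\times\pr^3$, and an intersection of two divisors of degree $(1,1)$ in $\pr^3\times\pr^3$;
\item the blow-ups of $Q^4$ along a line and along a conic;
\item the projectivized null correlation bundle on $\pr^3$, $P_2$, and $\pr_{Q^3}(\ol\oplus\ol(1))$.
\end{enumerate}

\begin{lemma}\label{six}
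The $4$-folds excluded from Theorem \ref{main}$(ii)$ are not admissible.
\end{lemma}
\begin{proof}
By openness it is enough to treat a general member of each family. In genus $2$ we have $h^0(-K_Y)=15$, while $h^0(-K_X)>0$ by \cite{Kaw}. In genus $3$, $Y$ is a quartic. The lines with triple contact at $p$ form a quadric cone, whose planes cut quartic curves with a triple point at $p$. These give infinitely many curves of degree $-1$ in $\Bl_pY$, against \eqref{flip}.

In the remaining cases there is a $6$-curve with a double point at $p$, whose transform has degree $0$. In genus $4$, $Y$ is the intersection of a quadric and a cubic, and we cut it with a plane of the quadric tangent to $Y$ at $p$. For $\pr^1\times V$, a general half-anticanonical surface of $V$ is a cubic surface or a blow-up of one, and we take the tangent plane section at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
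The converse statement is proved in Section \ref{examples}. We show that $Y$ is in the list, by induction on $\rho_Y$. By Propositions \ref{noT} and \ref{T} and Lemma \ref{six}, we may assume that $Y$ is the Fano model of $\Bl_qY_1$, with $Y_1$ in the list.

If $Y_1=W_r$, then $q$ avoids the exceptional planes and divisors, by \S\ref{flips}. So $Y=W_{r+1}$, and $h^0(-K_X)=126-15(r+2)$ gives $r+1\leq7$.

For the other cases, note that by openness the blow-up of $Y_1$ at two general points has a Fano model. Hence:
\begin{itemize}
\item[$(*)$] two general points of $Y_1$ do not lie on a chain of degree $\leq6$ whose components have even degree.
\end{itemize}
Indeed, after the blow-up, a minimal such chain would give one of the following: a curve of degree $0$ or $\leq-2$; two exceptional lines that meet; a $1$-curve meeting an exceptional line; a $2$-curve meeting two exceptional lines. All are excluded by \S\ref{flips}.

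\smallskip\noindent\emph{Let $Y_1$ be in $(ii)$.} If $\rho_{Y_1}=1$ and the index is $2$, then $Y_1$ is covered by lines. They meet the quartic divisor of Corollary \ref{prime}, against $(*)$. Going through the list above, we also find the following $6$-chains through two general points.
\begin{enumerate}[--]
\item On $\pr^1\times V$ with $V\not\cong(\pr^1)^3$, take a $4$-curve of $V$ together with a $\pr^1$.
\item In the next two families, take a twisted cubic on the del Pezzo surface lying over a product of two lines, respectively of a line and a quadric surface.
\item In the next two, intersect with a product of two lines, respectively of a line and a plane.
\item On the blow-ups of $Q^4$, take a conic meeting the center.
\item On the two $\pr^1$-bundles over $\pr^3$, take a section of self-intersection $2$ over a line.
\end{enumerate}
So $Y_1$ is $(\pr^1)^4$, or $Q^4$, or $\pr_{Q^3}(\ol\oplus\ol(1))$, which is the blow-up of a quadric cone at the vertex. In the first case $Y=W_4$, since the two toric varieties have the same rays. In the other two, the projection from $q$ shows that $Y$ is isomorphic in codimension one to the entry $(2)$ over $\pr^4$, respectively to the entry $(2;2)$. These are Fano by Example \ref{extable}, so they are isomorphic to $Y$.

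\smallskip\noindent\emph{Let $Y_1$ be in $(iii)$.} In the last two rows, $Y_1\to\pr^3$ has a section with normal bundle $\ol(-2)$. Two fibers and a line in this section contradict $(*)$. In the other rows, suppose that $\mu_i<a$ for some $i$. Then the plane through $q_i$ and two general points meets $A$ at a further point. A general conic through these four points has degree $10-3-1=6$, against $(*)$.

This leaves the first row and the entries $(1;1)$ and $(2;2)$. By \S\ref{flips}, $q$ is a point of $\pr^4\smallsetminus A$, and $q\notin H$ if $a\geq2$. For $a=1$ we may choose $H$ not containing $q$. The lines through $q$ give free $2$-curves of $Y$ meeting $H$, so $a\neq4$. By uniqueness of the Fano model, $Y$ is the entry $(a;0)$ with $a\leq3$, or $(a;a,0)$ with $a\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound} and Corollary \ref{many}]
The $4$-folds in $(ii)$ and $(iii)$ have $\rho_Y\leq4$, and $Y=W_r$ gives $X=W_{r+1}$. This proves the theorem.

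In the corollary, $Y$ is smooth by \S\ref{flips}. By \cite[Prop.~4.5]{Cas17}, the blow-up of the first $j<r$ points has a Fano model, which is admissible. In particular $Y$ is admissible. The proof above shows that $r=1$ when the index is $2$. For $Q^4$, the models with $j=1,2$ are the entries $(2)$ and $(2;0)$, and the latter violates $(*)$. So $r\leq3$. Existence follows from the converse in Theorem \ref{main}.
\end{proof}

\section{Examples}\label{examples}
\noindent It remains to show that the $4$-folds in Theorem \ref{main} are admissible. For $(i)$ see \cite[Ex.~6.1]{Cas17}. Below, $E$ is the exceptional divisor over a general point $p$.

\begin{example}\label{exeven}
Let $Y$ be in $(ii)$, with $-K_Y=2H$. By the explicit descriptions in \cite{Muk,Wis}, $H$ embeds $Y$ as a scheme-theoretic intersection of quadrics. There are finitely many lines through $p$, and they have trivial normal bundle. So their transforms $\ell_i\subset\Bl_pY$ are disjoint exceptional lines. The system $|H-E|$ is free and contracts exactly the $\ell_i$.

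On the embedded tangent space at $p$, the quadrics containing $Y$ restrict to cones with vertex $p$. These cones define the scheme of lines through $p$, which is reduced. They also give the restriction of $|H-2E|$ to $E$. Hence the base scheme of the double projection $|H-2E|$ is the reduced union of the $\ell_i$.

Blow up the $\ell_i$, with exceptional divisors $F_i\cong\pr^1\times\pr^2$. The divisor $(H-E)+(H-2E-\sum F_i)$ is free, and it contracts exactly the fibers of $F_i\to\pr^2$. It is the pull-back of $-K_X$, where $X$ is the smooth blow-down of these fibers. So $X$ is a Fano model of $\Bl_pY$.
\end{example}

\begin{example}\label{extable}
Let $Y=\Bl_SY_0$ be in Table \ref{tab}. Let $X_0$ be the Fano model of $\Bl_pY_0$, and set $X:=\Bl_SX_0$. We still write $H\subset X_0$ for the transform of $H$, and $H'\cong H$ for its transform in $X$. Then $-K_X$ is the sum of $H'$ and the pull-back of $N:=-K_{X_0}-H$. We check two conditions:
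\begin{enumerate}[(a)]
\item $N$ is nef, and the curves on which it vanishes miss $S$;
\item $-K_{X|H'}=-K_{X_0|H}-S$ is ample.
\end{enumerate}
They imply that $-K_X$ is big and positive on all curves, hence ample by the base point free theorem. Every exceptional line of $\Bl_pY$ meets $E$, so $-K_Y$ is positive on all curves as well. Thus the Mori dream space $Y$ is Fano, and admissible.

We write $h$ for the hyperplane class and $E_0:=E$. On $H$, let $e_i:=E_{i|H}$, and let $e$ be the exceptional plane created where a flipped line crosses $H$.

\smallskip\noindent\emph{$Y_0=\pr^4$.} Here $N=4h-3E_0$ and $-K_{X|H'}=(5-a)h$ are ample.

\smallskip\noindent\emph{$Y_0=W_1$.} The nef cone of $X_0=W_2$ is generated by $h-E_0$, $h-E_1$ and $h-E_0-E_1$. So $N$, which is $4h-3E_0-3E_1$ or $4h-3E_0-2E_1$, is ample. The divisor $H$ is the blow-up of $\pr^3$ at a point. The class in (b) is $(5-a)h-e$ if $\mu_1=0$, and $(5-a)h-(3-\mu_1)e_1$ otherwise. It is ample in the seven listed cases.

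\smallskip\noindent\emph{$Y_0=W_2$.} The nef cone of $X_0=W_3$ is generated by the classes $h_{ij}:=h-E_i-E_j$ and $h':=2h-E_0-E_1-E_2$. Let $L$ and $P$ be the exceptional planes in the proof of Lemma \ref{surfaces}; both miss $S$.

For $(a;a,0)$, the divisor $N=h_{01}+h_{12}+2h_{02}$ vanishes only on curves in $P$. The class $(5-a)h-(3-a)e_1-e$ is ample on the blow-up $H$ of $\pr^3$ at two points.

For $(2;1,1)$, the divisor $N=h_{01}+h_{02}+h'$ vanishes only on curves in $L$. Here $H$ is the flop of $\Bl_{q_1,q_2}\pr^3$ along $\overline{q_1q_2}$. The class in (b) is $(h-e_1)+(h-e_2)+(h-e_1-e_2)$, the sum of the generators of its nef cone.

\smallskip\noindent\emph{$Y_0=P_b$.} The model $X_0$ is given by Example \ref{exeven}, and
\[
N=\bigl(H+(2-b)h-E\bigr)+2(h-E).
\]
Both summands are free on $X_0$. The first vanishes only on curves in the exceptional plane and, for $b=2$, in the negative section. These miss $S$. Finally $(4+b-a)h-e$ is ample on $H$, because $a\leq b+2$.

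\smallskip
The last column of Table \ref{tab} is given by $h^0(-K_Y)=h^0(-K_{Y_0})-\chi(S,-K_{Y_0|S})$. Together with $\rho_Y$, it distinguishes the $17$ families. They differ from those in $(ii)$ by the index. They also differ from the rigid $4$-folds $W_1$, $W_2$, $W_3$, which have no $1$-divisor.
\end{example}

\end{document}
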